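\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\crefname{problem}{Problem}{Problems}

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\norm}{\|}{\|}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathbb{V}}
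\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\coins}{\mathsf{r}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Levy}{L\'evy}
\newcommand{\LK}{L\'evy-Khintchine}
\newcommand{\FHL}{Fourier-Hahn-L\'evy}
\newcommand{\LevyTower}{\textsf{L\'evy-Tower}}

\title{A Converse to the \LK{} Construction of Streaming Sketches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pettie and Wang showed that the $f$-moment $f(\x)=\sum_{v\in[n]}f(\x(v))$ has a small sketch whenever $f$ is the characteristic exponent of a \Levy{} process. They conjectured that, up to taking differences, nothing else can be sketched: every tractable $f$ should be within $1\pm\eps$ of a difference $g_+-g_-$ of two exponents for which the ratio $\rho=\max(g_++g_-)/f$ is polylogarithmic. We prove a converse to their theorem, for even functions $f\geq 0$ on an arbitrary abelian group. Our results are as follows.
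\begin{itemize}
\item The $f$-moment has two-party sketches of the optimal size $O_\eps(\log n)$ for every $\eps$ \emph{if and only if} $f$ has such a decomposition with bounded ratio for every $\eps$. Quantitatively, every one-pass algorithm needs $\Omega(\log n\cdot\log\rho)$ bits, and sketches of $O_\eps(\rho^2\log n)$ bits exist.
\item For functions of polynomial range, a $D$-approximate sketch with $s$ bits forces $f$ to be within a factor $O(D(1+s/\log n))$ of a single exponent. Thus, in any dimension, polylogarithmic approximation in polylogarithmic space is possible exactly for the functions within a polylogarithmic factor of an exponent.
\item We locate the point at which the conjecture breaks. For each fixed accuracy and $f$ of polynomial range on $\Z$, it is true when the turnstile space is $O(\log n\log\log n)$. It is false for every larger space bound.
\item For continuous monotone $f$ on $\R$ we give an explicit zero-one law for $O_\eps(\log n)$-bit sketches.
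\end{itemize}
\end{abstract}

\section{Introduction}

In 1996 Alon, Matias, and Szegedy~\cite{AMS} gave a logarithmic-size sketch for $F_2$ and asked which other functions of the frequencies can be approximated in small space. Many sketches followed, each designed for its own function. Pettie and Wang~\cite{PW} traced them to a common source. If $f$ is the characteristic exponent of a \Levy{} process, then simulating that process gives a sketch for the $f$-moment. They went on to ask whether the \LK{} theorem accounts for \emph{everything} that can be sketched. Answering this calls for an argument in the opposite direction, one that starts from an arbitrary algorithm and produces a \Levy{} process. This paper supplies that argument.

Throughout, $\Gamma$ is an abelian group, such as $\Z$, $\R^d$, or $\Z_2^d$, and $f:\Gamma\to\R_+$ is even with $f(0)=0$. Logarithms are base 2. All algorithms have a random oracle and succeed with probability $2/3$.

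\begin{definition}[sketches and protocols]
Alice holds $\mathbf a\in\Gamma^n$, Bob holds $\mathbf b\in\Gamma^n$, and $\x=\mathbf a+\mathbf b$. In a \emph{sketch} each player sends one message to a referee, who answers. In a \emph{one-way protocol} Alice sends one message to Bob, who answers. In an \emph{interactive protocol} they talk freely. The \emph{size} is the worst-case number of bits sent.
\end{definition}

A sketch of size $s$ gives a one-way protocol of size $s$, and so does a one-pass turnstile algorithm with $s$ bits of memory. We study two problems.

\begin{problem}[estimation]\label{prob:est}
Given the promise $f(\x)\leq n$, an \emph{$\eps$-estimate} is a number within $\eps\max\{1,f(\x)\}$ of $f(\x)$. A \emph{$D$-approximation} is a number between $f(\x)$ and $D\max\{1,f(\x)\}$.
\end{problem}

\begin{problem}[$\eps$-threshold]\label{prob:thr}
Given $T>0$, distinguish $f(\x)\leq T$ from $f(\x)\geq(1+\eps)T$.
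\end{problem}

Padding $\x$ with zeros turns \cref{prob:est} into the usual problem in which $f(\x)\in[1,\poly(n)]$. Unless $f\equiv0$, a one-way protocol for a $\frac12$-estimate has size $\Omega(\log n)$, by the standard reduction from augmented indexing~\cite{MNSW,KNWa}. So $O(\log n)$ is the best size one can hope for. Earlier work falls into three groups.

\begin{description}
\item[Sketches.] The $F_p$-moments, $p\in(0,2]$, take $\Theta(\eps^{-2}\log n)$ bits in turnstile streams~\cite{AMS,Indyk,KNWa}. For constant $\eps$, $F_0$ takes $O(\log n\log\log n)$ bits~\cite{KNWb}. The \LevyTower{}~\cite{PW} handles any exponent with $O(\eps^{-2}\log n)$ words. Wang~\cite{Wang} gave one sketch that serves a large class of exponents on $\Z$, and their differences.

\item[Zero-one laws.] Braverman and Ostrovsky~\cite{BO} classified the monotone functions on $\Z$ that need only polylogarithmic space. Braverman, Chestnut, Woodruff, and Yang~\cite{BCWY} classified all functions on $\Z$ outside a nearly periodic class, with respect to subpolynomial space. These laws are one-dimensional and do not separate $\log n$ from its powers.

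\item[Converses.] Andoni, Krauthgamer, and Razenshteyn~\cite{AKR}, building on~\cite{BJKS,AJP}, proved that a norm with $s$-bit, $D$-approximate sketches embeds in $\ell_{1-\delta}$ with distortion $O(sD/\delta)$. A statement about distortion cannot tell which functions admit accuracy $1\pm\eps$. For Boolean XOR functions, bounded communication is equivalent to bounded approximate spectral norm~\cite{LS,HHH,CHZZ}. That equivalence concerns additive approximation of a function of the entire input.
\end{description}

\subsection{Exponents and Their Differences}

\begin{definition}[exponents]
A function $\psi:\Gamma\to\R_+$ is an \emph{exponent} if there are points $(u_x)_{x\in\Gamma}$ in a real Hilbert space with $\psi(x-y)=\norm{u_x-u_y}^2$.
\end{definition}

The exponents on $\Z^d$, and the continuous exponents on $\R^d$, are exactly the real \LK-representable functions; see \cref{sec:prelim}.

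\begin{definition}[ratio and distortion]
Let $S\subseteq\Gamma\setminus\{0\}$ be symmetric. The \emph{\FHL{} ratio} $\rho_\eps(f,S)$ is the infimum of all $\rho$ for which there are exponents $g_+,g_-$ on the subgroup $\inner S$ satisfying
\begin{equation}\label{eq:fhl}
|g_+-g_--f|\leq\eps f\qquad\text{and}\qquad g_++g_-\leq\rho f\qquad\text{on }S.
\end{equation}
The \emph{distortion} $\kappa(f,S)$ is the infimum of all $\kappa\geq 1$ for which some exponent $\psi$ on $\inner S$ satisfies $f\leq\psi\leq\kappa f$ on $S$. We write $\rho_\eps(f)$ when $S=\Gamma\setminus\{0\}$.
\end{definition}

Let $[\pm n]=\{\pm1,\ldots,\pm n\}$. The Tractability Conjecture of Pettie and Wang~\cite[Conjecture 1]{PW} says that if the $f$-moment on $\Z$ can be approximated in $\poly(\eps^{-1},\log n)$ space, then $\rho_\eps(f,[\pm n])\leq\poly(\eps^{-1},\log n)$. Our main message is that their decomposition is the right one, and that what it captures is optimal size.

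\begin{center}
\emph{An $f$-moment has sketches of optimal size precisely when $f$ can be approximated\\ by differences of exponents with bounded ratio.}
\end{center}

\subsection{From a Missing Decomposition to Hard Inputs}

The conditions \eqref{eq:fhl} form a convex program. If it is infeasible, its dual provides two measures $\nu_+,\nu_-$ on $S$ that give $f$ noticeably different integrals, yet give every exponent the same integral up to a factor $1+1/\rho$. We use them as \Levy{} measures of the \emph{input}: the vector $\x$ contains about $T\nu_\pm(x)$ copies of each value $x$.

The two input distributions have different $f$-moments. At any character, however, their Fourier transforms are roughly $e^{-z}$ and $e^{-(1\pm1/\rho)z}$ for some $z\geq0$. These differ by about $1/\rho$ at most, whatever $T$ is, so telling the distributions apart costs $\Omega(\log\rho)$ bits of information. Since $T$ is free, we can stack $\Omega(\log n)$ instances at geometrically growing scales and make the algorithm pay for each.

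Several ingredients have precedents. Obtaining hard Poisson instances from the dual of an estimator is familiar in statistics~\cite{VV,PolWu}. That discrepancy bounds information is due to Braverman and Weinstein~\cite{BW}; \cref{lem:message} is a short one-message version. The stacking adapts augmented indexing~\cite{MNSW,KNWa}, and \cref{sec:coarse} follows the Hellinger method of~\cite{BJKS,AJP,AKR}.

\subsection{New Results}

\begin{theorem}[characterization, \cref{sec:fine}]\label{thm:main}
For any abelian group $\Gamma$ and even $f:\Gamma\to\R_+$ with $f(0)=0$, the following are equivalent. Each statement is required for every $\eps\in(0,1)$, with constants that may depend on $\eps$ and $f$.
\begin{enumerate}
\item[(a)] $\rho_\eps(f)<\infty$.
\item[(b)] There are sketches of size $O(\log n)$ that return an $\eps$-estimate.
\item[(c)] There are one-way protocols of size $O(\log n)$ that return an $\eps$-estimate.
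\item[(d)] The $\eps$-threshold problem has sketches of size $O(1)$, for all $n$ and $T$.
\item[(e)] The $\eps$-threshold problem has interactive protocols of size $O(1)$, for all $n$ and $T$.
\end{enumerate}
If $q\Gamma=0$ for some positive integer $q$, they are also equivalent to:
\begin{enumerate}
\item[(f)] There are one-pass turnstile algorithms with $O(\log n)$ bits that return an $\eps$-estimate.
\end{enumerate}
\end{theorem}

To our knowledge no characterization of optimal-size moment sketches was known, even for $\Gamma=\Z$. The quantitative form is as follows. Neither bound involves the dimension of $\Gamma$ or the size of $S$.

\begin{theorem}[converse to the \LevyTower, \cref{sec:fine,sec:coarse}]\label{thm:lower}
Let $S$ be finite and symmetric, with $1\leq f\leq\Delta$ on $S$. Consider one-way protocols of size $s$ that are correct whenever $\x\in(S\cup\{0\})^n$.
\begin{enumerate}
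\item[(i)] If the protocol returns an $\eps$-estimate, $\eps<1/12$, and $n\geq(30\Delta/\eps)^4$, then
\[
s\geq\tfrac18\log n\cdot\big(\log\rho_{12\eps}(f,S)-11\big).
\]
\item[(ii)] If the protocol returns a $D$-approximation, $D\geq1$, and $n\geq(30\Delta)^4$, then
\[
s\geq\tfrac1{100}\log n\cdot\Big(\frac{\kappa(f,S)}{200D}-1\Big).
\]
\end{enumerate}
When $S\subseteq[\pm M]$, the players' inputs may be assumed to be integers of magnitude $O(nM)$.
\end{theorem}

Part (ii) applies at every size, and settles the coarse form of the tractability question in all dimensions.

\begin{corollary}[coarse tractability, \cref{sec:coarse}]\label{cor:coarse}
Let $\Gamma$, $f$, and a finite symmetric $S$ depend on $n$, with $1\leq f\leq\poly(n)$ on $S$. The $f$-moment of vectors of any fixed polynomial length over $S\cup\{0\}$ has a $\polylog(n)$-approximate sketch of size $\polylog(n)$ if and only if $\kappa(f,S)\leq\polylog(n)$.
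\end{corollary}

Part (i) determines how much of the Tractability Conjecture is true. Here we use the standard turnstile model: $\x\in\{-n,\ldots,n\}^n$, there are $\poly(n)$ updates, and the error is relative.

\begin{theorem}[the Tractability Conjecture, \cref{sec:conj}]\label{thm:conj}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\Gamma=\Z$ and suppose $n^{-c}\leq f\leq n^c$ on $[\pm n]$ for all $n\geq2$. Fix $\eps<1/12$. If the $f$-moment can be $(1\pm\eps)$-approximated in one pass with $O(\log n\log\log n)$ bits, then $\rho_{12\eps}(f,[\pm n])\leq(\log n)^{O(1)}$.
\item[(ii)] Let $\Lambda(n)\geq1$ be any nondecreasing unbounded function. There is an even $f:\Z\to\{0,1,2,3\}$, vanishing only at $0$, whose moment can be $(1\pm\eps)$-approximated in one pass with $\poly(\eps^{-1})\Lambda(n)\log n\log\log n$ bits, although $\rho_{1/4}(f,[\pm n])$ is not bounded by any power of $\log n$.
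\end{enumerate}
\end{theorem}

The $O(1)$ in (i) may depend on $\eps$. Part (ii) refutes the conjecture as stated. It also shows that $\log\rho$ in \cref{thm:lower}(i) cannot be replaced by a power of $\rho$.

For monotone functions, condition (a) of \cref{thm:main} can be checked by inspection. An \emph{upcrossing} of $[a,b]$ by $\phi$ is a pair $x<y$ with $\phi(x)\leq a$ and $\phi(y)\geq b$. We count upcrossings with disjoint intervals $[x,y]$.

\begin{theorem}[zero-one law, \cref{sec:monotone}]\label{thm:monotone}
Let $f:\R\to\R_+$ be even and continuous, with $f(0)=0$, and positive and nondecreasing on $(0,\infty)$. Put $\phi(x)=f(x)/x^2$ for $x>0$. Statements (a)--(e) of \cref{thm:main} hold if and only if all of the following do.
\begin{enumerate}
\item[(M1)] For each $\delta>0$ there is an $\eta>0$ with $f((1+\eta)x)\leq(1+\delta)f(x)$ for all $x>0$.
\item[(M2)] $\sup_{y\geq x>0}\phi(y)/\phi(x)<\infty$.
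\item[(M3)] For each $\delta>0$, the number of upcrossings of $[a,(1+\delta)a]$ by $\phi$ is bounded uniformly in $a>0$.
\end{enumerate}
\end{theorem}

\subsection{Organization}

\cref{sec:prelim} collects the facts we need about exponents. \cref{sec:upper} turns a decomposition into a sketch, and \cref{sec:dual} turns the absence of one into hard inputs. \cref{sec:fine,sec:coarse} prove \cref{thm:main,thm:lower}. \cref{sec:conj} treats the Tractability Conjecture, \cref{sec:monotone} proves the zero-one law, and \cref{sec:conclusion} lists what remains open.

\section{Preliminaries: Exponents on Abelian Groups}\label{sec:prelim}

A \emph{character} is a homomorphism from $\Gamma$ to the complex unit circle. Groups carry the discrete topology unless continuity is mentioned. The following facts are classical.

\begin{theorem}[Schoenberg, Bochner, \LK; see~\cite{BF}]\label{thm:classical}
\leavevmode
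\begin{enumerate}
\item[(i)] An even real function $\psi$ with $\psi(0)=0$ is an exponent if and only if $\sum_{i,j}c_ic_j\psi(x_i-x_j)\leq0$ for all finite families $x_i\in\Gamma$, $c_i\in\R$ with $\sum_ic_i=0$.
\item[(ii)] If $\psi$ is an exponent and $t>0$, there is a random character $\chi$ with $\E\chi(x)=e^{-t\psi(x)}$ for all $x$.
\item[(iii)] The continuous exponents on $\R^d$ are the real characteristic exponents of \Levy{} processes, and the exponents on $\Z^d$ are their restrictions. On $\R$ they are the functions $Ax^2+\int_0^\infty(1-\cos\xi x)\,\mu(d\xi)$ with $A\geq0$, $\mu\geq 0$, and $\int\min\{1,\xi^2\}\,\mu(d\xi)<\infty$.
\end{enumerate}
\end{theorem}

By (i), exponents form a convex cone closed under pointwise limits. By definition, $\sqrt\psi$ is subadditive, and $1-\Re\chi$ and $\ind{x\neq0}$ are exponents. For finite $S$, let $\mathcal E_S\subseteq\R^S$ consist of the restrictions to $S$ of exponents on $\inner S$.

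\begin{lemma}[compactness]\label{lem:compact}
The cone $\mathcal E_S$ is closed. Moreover, $\rho_\eps(f)$ is the supremum of $\rho_\eps(f,S)$ over finite symmetric $S$.
\end{lemma}
\begin{proof}
If a sequence of exponents converges on $S$, subadditivity bounds it at each point of the countable group $\inner S$. A subsequence therefore converges pointwise to an exponent.

Clearly $\rho_\eps(f)$ is at least the supremum. Let $\rho$ exceed the supremum. For each finite $S$ choose $g_\pm^S$ satisfying \eqref{eq:fhl}, and reset them to zero outside $S$. They now lie in the compact space $\prod_x[0,\rho f(x)]$, so a subnet converges pointwise as $S$ increases. Each inequality in \eqref{eq:fhl} and in \cref{thm:classical}(i) involves finitely many points. It holds for all large $S$, and hence in the limit.
\end{proof}

We use two inequalities for the Hellinger distance $h^2(Q,Q')=\frac12\norm{\sqrt Q-\sqrt{Q'}}_2^2$; see~\cite{BJKS}. First, the total variation distance is at most $\sqrt2\,h(Q,Q')$. Second, if $\xi$ is a fair bit and $\Pi$ has law $Q$ or $Q'$ according to $\xi$, then $I(\Pi;\xi)\geq h^2(Q,Q')$.

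\section{The One-Bit \LevyTower}\label{sec:upper}

A register of the \LevyTower{}~\cite{PW} is a point on the circle. With two players one bit from each is enough, by a random-phase rounding similar to that of~\cite{RL}.

\begin{definition}[$(\psi,t)$-probe]
The players share a uniform unit complex number $W$ and independent characters $\chi_1,\ldots,\chi_n$ with $\E\chi_v(x)=e^{-t\psi(x)}$. Let $\chi(\x)=\prod_v\chi_v(\x(v))$. Alice sends a random sign with mean $\Re(W\chi(\mathbf a))$. Bob independently sends one with mean $\Re(\overline W\chi(\mathbf b))$. The \emph{value} of the probe is twice the product of the signs.
\end{definition}

Since $\E_W[\Re(Wz)\Re(\overline Wz')]=\frac12\Re(zz')$, the value has mean $\Re\E\chi(\x)=e^{-t\psi(\x)}$.

\begin{theorem}\label{thm:upper}
Let $g_\pm$ satisfy \eqref{eq:fhl} with $\eps\leq1/4$ and $\rho\geq1$. Suppose $\mathbf a,\mathbf b\in\inner S^n$ and $\x\in(S\cup\{0\})^n$.
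\begin{enumerate}
\item[(i)] Given the promise $f(\x)\leq U$, where $U\geq2$, a sketch of size $O(\rho^2\eps^{-2}\log(\rho U))$ returns a $2\eps$-estimate. If $q\Gamma=0$, so does a turnstile algorithm with $O(\log q)$ times as many bits.
\item[(ii)] A sketch of size $O(\rho^2\eps^{-2})$ solves the $8\eps$-threshold problem.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\psi=g_++g_-$ and $K=\ceil{\log(\rho U)}$. Let $k_0\leq K$ be the least integer $k\geq0$ with $2^k\geq\psi(\x)$. At each level $k\in\{0,\ldots,K\}$ take one $(\psi,2^{-k})$-probe, with value $Y_k$. Also take $m=O(\rho^2\eps^{-2})$ independent $(g_+,2^{-k})$-probes, and as many for $g_-$.

Choose $\hat k\in\{0,\ldots,K\}$ to minimize $\sum_{k<\hat k}(Y_k-\frac12)$. We have $\E Y_k\leq e^{-1}<0.4$ for $k<k_0$, and $\E Y_k\geq e^{-1/2}>0.6$ for $k>k_0$. If $|\hat k-k_0|=r$, then the $r$ terms between these indices have a sum of the wrong sign. By Hoeffding's inequality this has probability $O(e^{-\Omega(r)})$. Hence $|\hat k-k_0|=O(1)$ with probability $0.9$.

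In that case $t=2^{-\hat k}$ satisfies $tg_\pm(\x)=O(1)$ and $1/t=O(\rho\max\{1,f(\x)\})$. For a small constant $c$, with probability $0.9$ the averages $y_\pm$ of the probes at level $\hat k$ are within $c\eps/\rho$ of $e^{-tg_\pm(\x)}$. Then $(\ln y_--\ln y_+)/t$ is within $\eps\max\{1,f(\x)\}$ of $g_+(\x)-g_-(\x)$, which is within $\eps f(\x)$ of $f(\x)$.

If $q\Gamma=0$, then $\chi(\x)$ is a $q$th root of unity. We can maintain it exactly under updates and use its real part in place of the probe.

(ii) Use only $t=1/(\rho T)$. Answer ``small'' if both $y_\pm\geq1/3$ and $(\ln y_--\ln y_+)/t\leq(1+2\eps)T$. Assume again that the averages are within $c\eps/\rho$ of their means. Whenever both $y_\pm\geq1/3$, the tested quantity is then within $\eps T$ of $g_+(\x)-g_-(\x)$. If $f(\x)\leq T$ then $tg_\pm(\x)\leq1$, and both tests pass. If $f(\x)\geq(1+8\eps)T$ then $g_+(\x)-g_-(\x)\geq(1+5\eps)T$, and one of them fails.
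\end{proof}

\section{Dual \Levy{} Measures}\label{sec:dual}

In \cref{sec:dual,sec:fine,sec:coarse}, $S$ is finite and symmetric, $S_0=S\cup\{0\}$, and $\Delta\geq1$ bounds $f$ on $S$. By restricting the inputs we may assume $\Gamma=\inner S$. For $\nu:S\to\R$ write $\nu(g)=\sum_{x\in S}\nu(x)g(x)$.

\begin{lemma}[duality]\label{lem:dual}
\leavevmode
\begin{enumerate}
\item[(i)] If $1\leq\rho<\rho_\eps(f,S)$, there are even $\nu_+,\nu_-:S\to\R_+$ with $\nu_\pm(f)\leq2$ and $\nu_+(f)-\nu_-(f)>\eps$, such that every exponent $\psi$ satisfies
\[
|\nu_+(\psi)-\nu_-(\psi)|\leq\rho^{-1}\min\{\nu_+(\psi),\nu_-(\psi)\}.
\]
\item[(ii)] If $1\leq\kappa<\kappa(f,S)$, there are even $\alpha,\beta:S\to\R_+$ with $\alpha(f)=1$ and $\beta(f)<1/\kappa$, such that $\alpha(\psi)\leq\beta(\psi)$ for every exponent $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In $\R^S\times\R^S$ consider
\[
\mathcal C=\{(g_+-g_-,g'):g_\pm\in\mathcal E_S,\ g'\geq g_++g_-\},\qquad
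\mathcal K=\{(g,\rho f):|g-f|\leq\eps f\}.
\]
The convex cone $\mathcal C$ is closed, by \cref{lem:compact} and because $0\leq g_\pm\leq g'$. The set $\mathcal K$ is convex, compact, and disjoint from $\mathcal C$. So some functional $(g,g')\mapsto\sigma(g)-\lambda(g')$ is nonpositive on $\mathcal C$ and positive on $\mathcal K$.

Testing it on $(0,g')$ with $g'\geq 0$, on $(\pm\psi,\psi)$, and on $((1-\eps\operatorname{sgn}\sigma)f,\rho f)$ gives
\[
\lambda\geq0,\qquad|\sigma(\psi)|\leq\lambda(\psi),\qquad\sigma(f)>\eps|\sigma|(f)+\rho\lambda(f).
\]
These inequalities survive replacing $\sigma$ and $\lambda$ by their even parts, as $f$ and $\psi$ are even. Scale so that $|\sigma|(f)=1$. Then $\sigma(f)>\eps$ and $\rho\lambda(f)<1$. Take $\nu_\pm=\sigma_\pm+\rho\lambda$, where $\sigma_\pm$ are the positive and negative parts of $\sigma$.

(ii) Separate $\mathcal E_S$ from the box $\{g:f\leq g\leq\kappa f\}$. This gives $\sigma$ with $\sigma(\psi)\leq0$ for all exponents and $\sigma_+(f)>\kappa\sigma_-(f)$. Let $\alpha,\beta$ be the even parts of $\sigma_+,\sigma_-$, divided by $\sigma_+(f)$.
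\end{proof}

Given a pair of measures from \cref{lem:dual}, fix an integer $w\geq4$ that is at least twice the total mass of each. If $f\geq1$ on $S$, the masses are at most 2 and we take $w=4$.

\begin{definition}[hard inputs]
For either measure $\nu$ of the pair and a positive integer $T$, let $P_{\nu,T}$ be the law of a vector $X\in S_0^{wT}$ with independent coordinates, each equal to $x\in S$ with probability $\nu(x)/w$ and to $0$ otherwise.
\end{definition}

By independence,
\begin{equation}\label{eq:moments}
\E f(X)=T\nu(f),\qquad\var f(X)\leq\Delta T\nu(f).
\end{equation}
For a character $\chi=(\chi_v)$ of $\Gamma^{wT}$ write $\widehat P_{\nu,T}(\chi)=\E\chi(X)$.

\begin{lemma}\label{lem:fourier}
For every $T$ and $\chi$, we have $|\widehat P_{\nu_+,T}(\chi)-\widehat P_{\nu_-,T}(\chi)|\leq1/\rho$ in case (i) of \cref{lem:dual}, and $\widehat P_{\alpha,T}(\chi)\geq\widehat P_{\beta,T}(\chi)$ in case (ii).
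\end{lemma}
\begin{proof}
Let $\psi_v=1-\Re\chi_v$, an exponent with values in $[0,2]$. Since $\nu$ is even,
\[
\widehat P_{\nu,T}(\chi)=\prod_v\big(1-\nu(\psi_v)/w\big),
\]
and every factor lies in $[0,1]$. This proves the claim in case (ii).

In case (i) let $m_v=\min\{\nu_+(\psi_v),\nu_-(\psi_v)\}/w$. The $v$th factors of the two products differ by at most $m_v/\rho$, and both are at most $1-m_v$. Changing one factor at a time bounds the difference of the products by
\[
\frac1\rho\sum_vm_v\prod_{u\neq v}(1-m_u).
\]
The sum is the probability that exactly one of a family of independent events occurs, so it is at most 1.
\end{proof}

We split an input between the players using a random mask. Fix a finite $F\subseteq\Gamma$ with
\begin{equation}\label{eq:folner}
|F+S_0|\leq\Big(1+\frac1{100n}\Big)|F|.
\end{equation}
As $\Gamma$ is the product of some $\Z^d$ and a finite group, a large box times the finite group will do. For $S\subseteq[\pm M]$ we use $F=\{1,\ldots,200nM\}$, which accounts for the last sentence of \cref{thm:lower}.

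\section{Accurate Sketches Yield Differences of Exponents}\label{sec:fine}

\subsection{One Scale}

Take $\nu_\pm$ from \cref{lem:dual}(i), and $T$ with $N=wT\leq n$. The \emph{instance of scale $T$} is the triple $(\theta,A,B)$ defined as follows. Draw a uniform sign $\theta$, then $X\sim P_{\nu_\theta,T}$, and an independent uniform $A\in F^N$. Put $B=X-A$.

\begin{lemma}[discrepancy]\label{lem:disc}
For any vectors $u_a,v_b$ of norm at most 1 in a real Hilbert space, $|\E\,\theta\inner{u_A,v_B}|\leq1/\rho$.
\end{lemma}
\begin{proof}
With $P=P_{\nu_+,T}-P_{\nu_-,T}$, the expectation equals
\[
\frac1{2|F|^N}\sum_{a\in F^N}\ \sum_{b\in(S_0-F)^N}P(a+b)\inner{u_a,v_b}.
\]
By Plancherel's theorem and \cref{lem:fourier}, convolution with $P$ has norm at most $1/\rho$ on square-summable Hilbert-valued functions on $\Gamma^N$. The double sum is thus at most $\rho^{-1}|F|^{N/2}|S_0-F|^{N/2}$ in absolute value. Finally, $|S_0-F|=|F+S_0|$, and \eqref{eq:folner} applies.
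\end{proof}

\begin{lemma}[one message]\label{lem:message}
Let $\Pi$ take finitely many values and be independent of $(\theta,B)$ given $A$. For any function $G$ with values in $[-1,1]$ and any $R>1$,
\[
\E\,\theta G(\Pi,B)\leq\frac{\sqrt R}\rho+\frac{I(\Pi;A\mid B)+1}{\log R}.
\]
\end{lemma}
\begin{proof}
Let $p_a$ and $q_b$ be the laws of $\Pi$ given $A=a$ and given $B=b$, respectively. The left side is $\E\,\theta\sum_\pi p_A(\pi)G(\pi,B)$. We first replace $p_A(\pi)$ by $\min\{p_A(\pi),Rq_B(\pi)\}$. Observe that
\[
\sum_\pi\min\{p_a(\pi),Rq_b(\pi)\}G(\pi,b)=\sum_\pi\int_0^\infty\ind{t<p_a(\pi)}\cdot\ind{t<Rq_b(\pi)}G(\pi,b)\,dt.
\]
This is the inner product of a unit vector depending on $a$ and a vector of norm at most $\sqrt R$ depending on $b$. By \cref{lem:disc}, the modified expectation is at most $\sqrt R/\rho$.

The replacement changes the expectation by at most $\pr(L>\log R)$, where $L=\log(p_A(\Pi)/q_B(\Pi))$. We have $\E L=I(\Pi;A\mid B)$. Since $\log z\leq z$, the negative part of $L$ has mean at most $\E\sum_\pi q_B(\pi)=1$. So the positive part has mean at most $I(\Pi;A\mid B)+1$, and Markov's inequality finishes the proof.
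\end{proof}

\subsection{Many Scales}

\begin{lemma}\label{lem:scales}
Let $\eps<1/12$ and $8<\rho<\rho_{12\eps}(f,S)$. Let $\nu_\pm$ and $w$ be as in \cref{sec:dual}, with $12\eps$ in place of $\eps$. Put $T_j=2^j\ceil{50\Delta/\eps^2}$, and let $J\geq1$ satisfy $2wT_J\leq n$. Any one-way protocol for an $\eps$-estimate has size $s\geq\frac J4(\log\rho-11)$.
\end{lemma}
\begin{proof}
For $j\in[J]$ let $(\theta_j,A^j,B^j)$ be independent instances of scale $T_j$, placed on disjoint blocks of coordinates, and let $X^j=A^j+B^j$. They occupy fewer than $2wT_J$ coordinates; the rest are zero. Alice's input is $A=(A^1,\ldots,A^J)$. We make all coins $\coins$ public, so her message $\Pi$ is a function of $A$ and $\coins$.

Fix $j$ and give Bob the input $(B^1,\ldots,B^j,-A^{j+1},\ldots,-A^J)$. Then $\x=(X^1,\ldots,X^j,0,\ldots,0)$. Given the signs, \eqref{eq:moments} shows that $f(\x)$ has mean
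\[
\mu=\sum_{i\leq j}T_i\nu_{\theta_i}(f)\leq4T_j
\]
and variance at most $4\Delta T_j$. By Chebyshev's inequality, $|f(\x)-\mu|\leq\eps T_j$ with probability at least $0.96$. In that event $f(\x)\leq5T_j\leq n$, so the promise holds. Thus Bob's estimate is within $6\eps T_j$ of $\mu$ with probability at least $0.64$.

Flipping $\theta_j$ moves $\mu$ by more than $12\eps T_j$. Hence $\theta_j$ can be guessed with probability at least $0.64$ from $\Pi$, $B^j$, and
\[
Z_j=\big(\coins,\ (\theta_i,B^i)_{i\neq j},\ (A^i)_{i>j}\big).
\]
The guess has correlation at least $1/4$ with $\theta_j$.

Conditioned on $Z_j$, the triple $(\theta_j,A^j,B^j)$ keeps its law and is independent of $(A^i)_{i<j}$. So $\Pi$ is independent of $(\theta_j,B^j)$ given $A^j$. Apply \cref{lem:message} conditionally, with $R=(\rho/8)^2$, and average over $Z_j$ to get
\[
\frac14\leq\frac18+\frac{I(\Pi;A^j\mid B^j,Z_j)+1}{2\log(\rho/8)}.
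\]
Conditioning on the single bit $\theta_j$ lowers the information by at most 1. Writing $\theta$ and $B$ for the tuples of all $\theta_i$ and all $B^i$, we obtain
\[
I\big(\Pi;A^j\mid\coins,\theta,B,(A^i)_{i>j}\big)\geq\tfrac14\log(\rho/8)-2=\tfrac14(\log\rho-11).
\]
By the chain rule, the left sides sum over $j$ to $I(\Pi;A\mid\coins,\theta,B)\leq s$.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}(i)]
Here $w=4$, so we may take $J=\floor{\log(n/8T_0)}\geq\log n-\log(816\Delta/\eps^2)\geq\frac12\log n$. If $\rho_{12\eps}(f,S)\leq8$ there is nothing to prove. Otherwise let $\rho$ increase to $\rho_{12\eps}(f,S)$ in \cref{lem:scales}.
\end{proof}

\subsection{The Characterization}

\begin{proof}[Proof of \cref{thm:main}]
\cref{thm:upper} shows that (a) implies (b) and (d), and also (f) when $q\Gamma=0$. Each of (b) and (f) implies (c), and (d) implies (e). For the remaining implications it suffices to bound $\rho_{12\eps}(f)$ for every $\eps<1/12$.

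\emph{(c) implies (a).} Suppose the size is at most $C\log n$ for large $n$. Fix a finite $S$ and $8<\rho<\rho_{12\eps}(f,S)$. The numbers $w$ and $T_0$ in \cref{lem:scales} do not depend on $n$, so we may take $J=\log n-O(1)$. Letting $n\to\infty$ gives $\log\rho\leq4C+11$. This bound does not depend on $S$, and \cref{lem:compact} yields $\rho_{12\eps}(f)\leq2^{4C+11}$.

\emph{(e) implies (a).} Suppose the size is at most $s$. Fix a finite $S$ and $1\leq\rho<\rho_{12\eps}(f,S)$. Use one instance, of scale $T=\ceil{100\Delta/\eps^2}$, with $n=wT$ and threshold $\tau=(\nu_-(f)+\eps)T$. By \eqref{eq:moments}, with probability at least $0.96$ we have $f(X)\leq\tau$ if $\theta=-1$, and $f(X)\geq(\nu_-(f)+11\eps)T\geq(1+\eps)\tau$ if $\theta=1$.

Let $p(a,b)$ be the probability that the protocol answers ``large.'' Then $\E\,\theta p(A,B)=\frac12\E\,\theta(2p(A,B)-1)\geq1/8$. For fixed coins, the inputs with this answer form at most $2^s$ disjoint rectangles. By \cref{lem:disc}, each contributes at most $1/\rho$. Therefore $\rho\leq2^{s+3}$, and \cref{lem:compact} applies again.
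\end{proof}

\begin{remark}
Statement (e) may be weakened to quantum protocols with shared entanglement. The acceptance probabilities of such a protocol on $s$ qubits have the form $2^{O(s)}\inner{u_a,v_b}$ with $\norm{u_a},\norm{v_b}\leq1$~\cite{LS}, which is all that the proof needs.
\end{remark}

\section{Coarse Sketches Yield a Single Exponent}\label{sec:coarse}

The second dual pair leads to a bound that is linear in the distortion. We hide one sample from $P_{\alpha,T}$ among many samples from $P_{\beta,T}$. The message cannot be sensitive to all of the latter, and \cref{lem:fourier} implies that it is no more sensitive to the former.

\begin{proof}[Proof of \cref{thm:lower}(ii)]
The exponent $\Delta\ind{x\neq0}$ shows that $\kappa(f,S)\leq\Delta$. Let $\kappa<\kappa(f,S)$ and $K=\floor{\kappa/200D}$. We may assume $K\geq1$, and it suffices to show $s\geq K(\log n)/100$. Take $\alpha,\beta$ from \cref{lem:dual}(ii), and $w=4$. Put $T_j=2^j\ceil{50\Delta}$ and $J=\floor{\log(n/8KT_0)}$. Since $8KT_0\leq3\Delta^2$, we have $J\geq\frac12\log n$.

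For each $(j,i)\in[J]\times[K]$ reserve a block of $4T_j$ coordinates. On this block Alice holds $A^{ji}+\xi_{ji}Y^{ji}$. Here $A^{ji}$ is uniform on $F^{4T_j}$, $Y^{ji}\sim P_{\beta,T_j}$, and $\xi_{ji}$ is a fair bit, all independent. Let $\Pi$ be her message. Let $V_j$ consist of the coins, all the $A$'s and $Y$'s, and the bits at scales above $j$. By independence of the bits and the chain rule,
\[
\sum_{j,i}I(\Pi;\xi_{ji}\mid V_j)\leq\sum_jI(\Pi;\xi_{j1},\ldots,\xi_{jK}\mid V_j)\leq s.
\]
Fix a block $(j,i)$ whose term is at most $s/JK$. Write $T=T_j$, $N=4T$, and $A=A^{ji}$. Let $Z$ be $V_j$ with $A^{ji}$ and $Y^{ji}$ removed. For $a\in\Gamma^N$, let $Q_{Z,a}$ be the law of the message given $Z$ when the contents of this block are replaced by $a$. Define
\[
d(x)=\E\,h^2(Q_{Z,A},Q_{Z,A+x}).
\]
The information inequality for $h^2$ gives
\begin{equation}\label{eq:beta}
\E_{Y\sim P_{\beta,T}}\,d(Y)\leq s/JK.
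\end{equation}

\emph{The message is sensitive to $\alpha$.} Knowing $Z$ and $A$, Bob can cancel all the masks, and can cancel everything at scales above $j$. Outside the chosen block, what remains has expected $f$-moment at most $2KT\beta(f)\leq T/100D$. This moment is therefore at most $T/4D$ with probability $0.96$. For $X\sim P_{\alpha,T}$, \eqref{eq:moments} shows that $f(X)\in[T/2,3T/2]$ with probability $0.96$. Note that $T\geq4D$ and $2T\leq n$.

If the block holds $A$, Bob's output is thus at least $T/2$ with probability at most $0.36$. If it holds $A+X$, this probability is at least $0.92\cdot\frac23>0.61$. The expected total variation distance between $Q_{Z,A}$ and $Q_{Z,A+X}$ is then at least $1/4$, so
\begin{equation}\label{eq:alpha}
\E_{X\sim P_{\alpha,T}}\,d(X)\geq1/32.
\end{equation}

\emph{Comparison.} For $a\in F^N$ let $u_a=\sqrt{Q_{Z,a}}$, viewed as a unit vector in $L^2(Z;\ell^2)$. Let $u_a=0$ for all other $a$. By Plancherel's theorem,
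\[
\Psi(x):=\frac1{2|F|^N}\sum_{a\in\Gamma^N}\norm{u_{a+x}-u_a}^2=\int(1-\Re\chi(x))\,\mu(d\chi)
\]
for a finite positive measure $\mu$ on the characters of $\Gamma^N$. \cref{lem:fourier} now gives $\E\Psi(X)\leq\E\Psi(Y)$.

The terms with both $a$ and $a+x$ in $F^N$ contribute equally to $\Psi(x)$ and $d(x)$. The remaining terms contribute exactly $\pr(A+x\notin F^N)$ to $\Psi(x)$, and at most that much to $d(x)$. By \eqref{eq:folner}, $d\leq\Psi\leq d+1/100$ on $S_0^N$. Combining this with \eqref{eq:beta} and \eqref{eq:alpha} gives $1/32\leq s/JK+1/100$. Hence $s\geq JK/50\geq K(\log n)/100$.
\end{proof}

\begin{proof}[Proof of \cref{cor:coarse}]
Necessity is \cref{thm:lower}(ii), applied to vectors of a sufficiently large polynomial length. Conversely, let $f\leq\psi\leq\kappa f$ on $S$. Apply \cref{thm:upper}(i) to $\psi$, with $g_+=\psi$, $g_-=0$, and $\eps=1/4$. This gives a $\frac12$-estimate $z$ of $\psi(\x)$ using $O(\log(\kappa n))$ bits, and $2z+1$ is a $4\kappa$-approximation of $f(\x)$.
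\end{proof}

\section{The Tractability Conjecture}\label{sec:conj}

\subsection{Where It Holds}

\begin{proof}[Proof of \cref{thm:conj}(i)]
Assume $c\geq1$. Scaling $f$ by $n^c$ affects neither the ratio nor relative errors, and puts its values on $S=[\pm n]$ in $[1,\Delta]$, where $\Delta=n^{2c}$. Apply \cref{thm:lower}(i) with $n'=\ceil{(30\Delta/\eps)^4}$ coordinates. The hard inputs form streams of at most $2n'$ updates, in which every entry has magnitude $\poly(n)$ at all times. The given algorithm handles them with $O(\log n\log\log n)$ bits. Hence $\log\rho_{12\eps}(f,S)=O(\log\log n)$.
\end{proof}

\subsection{Where It Fails}

We plant short pseudorandom patterns in the function $2\cdot\ind{x\neq0}$. A pattern of length $q$ adds $O(\log q)$ bits to each register, but forces the ratio up to $\Omega(\sqrt q)$.

\begin{proof}[Proof of \cref{thm:conj}(ii)]
Choose integers $n_k$ with $n_{k+1}\geq3n_k$ and $\Lambda(n_k)\geq k$. Take them large enough that there are odd primes $q_k\leq n_k$ with $(\log n_k)^k\leq q_k\leq2(\log n_k)^k$. Using the Legendre symbol, set
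\[
f(\pm(2n_k+z))=2+\Big(\frac z{q_k}\Big)\qquad\text{for }|z|<q_k.
\]
Let $f(0)=0$, and let $f=2$ everywhere else.

\emph{The ratio is large.} Let $q=q_k$ and $M_{ij}=\big(\frac{i-j}q\big)$ for $0\leq i,j<q$. The rows and columns of $M$ sum to zero. Its nonzero eigenvalues are Gauss sums and it is circulant, so its operator norm is $\sqrt q$. For $g:\Z\to\R$ put $L(g)=\sum_{i,j}M_{ij}\,g(2n_k+i-j)$. If $\psi(x-y)=\norm{u_x-u_y}^2$ with $u_0=0$, then
\[
|L(\psi)|=2\Big|\sum_{i,j}M_{ij}\inner{u_{2n_k+i},u_j}\Big|\leq2q^{3/2}\max_{|x|\leq3n_k}\psi(x).
\]
If $g_\pm$ satisfy \eqref{eq:fhl} on $[\pm3n_k]$, they are at most $3\rho$ there, so $L(g_+-g_-)\leq12\rho q^{3/2}$. On the other hand, $L(f)=q(q-1)$ and $\sum_{i,j}|M_{ij}|f(2n_k+i-j)=2q(q-1)$. With $\eps=1/4$ this gives $L(g_+-g_-)\geq q(q-1)/2$. Therefore
\[
\rho_{1/4}(f,[\pm3n_k])\geq\sqrt q/48\geq(\log n_k)^{k/2}/48.
\]

\emph{The space is small.} Let $E=\{x:|x|\leq n,\ f(x)\neq2\}$. Only patterns with $n_k\leq n$ meet this range, and these have $k\leq\Lambda(n)$. Thus $\log|E|=O(\Lambda(n)\log\log n)$. Pick $p$ at random among the first $\ceil{100|E|\log(2n)/\eps}$ primes. Define $f_p$ on $\Z_p$ as follows. If $y\equiv e$ for some $e\in E$, choose one such $e$, preferring $e=0$, and put $f_p(y)=f(e)$. Otherwise put $f_p(y)=2$.

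For $|x|\leq n$ we have $f_p(x)=f(x)$ unless $p$ divides $x-e$ for some $e\in E\setminus\{x\}$. This has probability at most $\eps/100$. By Markov's inequality, $|f_p(\x)-f(\x)|\leq0.3\eps\norm\x_0$ with probability $0.9$.

There are $O(\log(n/\eps))$ levels, each with $O(\eps^{-3})$ independent registers. A register at level $\ell$ samples each coordinate with probability $2^{-\ell}$ and stores the sum $Y$ of the sampled coordinates modulo $p$. We also run the $F_0$ sketch of Kane, Nelson, and Woodruff~\cite{KNWb}. It uses $O(\log n\log\log n)$ bits and gives a constant-factor estimate of $\norm\x_0$ with probability $0.9$. If it reports zero, so do we. Otherwise we use it to select a level at which $\eta=2^{-\ell}\norm\x_0$ is $\Theta(\eps)$ and at most $\eps/10$.

Let $m$ be the number of nonzero coordinates that a register samples. Then $f_p(Y)$ differs from the sum of $f_p$ over these coordinates by at most $3m(m-1)$. Hence
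\[
|\E f_p(Y)-2^{-\ell}f_p(\x)|\leq3\eta^2,\qquad\E f_p(Y)^2\leq9\eta.
\]
By Chebyshev's inequality, the average of $2^\ell f_p(Y)$ over the level is within $0.7\eps\norm\x_0$ of $f_p(\x)$ with probability $0.9$. Since $\norm\x_0\leq f(\x)$, this is a $(1\pm\eps)$-approximation. Each register has $O(\Lambda(n)\log\log n+\log\eps^{-1})$ bits.
\end{proof}

\section{A Zero-One Law for Monotone Functions}\label{sec:monotone}

By \cref{thm:main}, it remains to show that (M1)--(M3) hold if and only if $\rho_\eps(f)<\infty$ for all $\eps$.

\subsection{Necessity}

Let $g=g_+-g_-$ satisfy \eqref{eq:fhl} on $\R$, with $\eps\leq1/2$. The functions $g_\pm$ are continuous at 0 because $g_\pm\leq\rho f$. By subadditivity of $\sqrt{g_\pm}$ they are continuous everywhere. Let $(A_\pm,\mu_\pm)$ be their representations from \cref{thm:classical}(iii), and put
\[
H(x)=(A_++A_-)x^2+\int\min\{1,\xi^2x^2\}\,(\mu_++\mu_-)(d\xi).
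\]
We have $1-\cos u\leq2\min\{1,u^2\}$ and $1-(\sin u)/u\geq\frac17\min\{1,u^2\}$. Using the first pointwise and the second to average $g_++g_-$ over $[0,x]$, we get
\begin{equation}\label{eq:H}
f(x)/4\leq H(x)\leq7\rho f(x).
\end{equation}
Since $H(x)/x^2$ is nonincreasing, (M2) follows.

\emph{Condition (M1).} Let $\delta\leq1$ and $\eps=\delta/6$. Suppose that $f((1+\eta)x)>(1+\delta)f(x)$, where $\eta\in(0,1)$. By monotonicity, $g(x+y)-g(x-y)\geq\delta f(x)/2$ for all $y\in[\eta x,x]$. We also have
\[
g(x+y)-g(x-y)=4(A_+-A_-)xy+2\int\sin(\xi x)\sin(\xi y)\,(\mu_+-\mu_-)(d\xi).
\]
Integrate against $dy/y$ over $[\eta x,x]$, using $|\int_{\eta x}^x\sin(\xi y)\,dy/y|\leq2\min\{1,\xi x\}$. This gives
\[
\tfrac12\delta f(x)\ln(1/\eta)\leq4H(x)\leq28\rho f(x).
\]
So (M1) holds with $\eta=e^{-57\rho/\delta}$.

\emph{Condition (M3).} Let $\delta\leq1$ and $\eps=\delta/10$. By (M1), choose $\eta$ with $f((1+\eta)x)\leq(1+\eps)f(x)$ for all $x>0$. Let $m$ be a smooth probability density supported in $[1,1+\eta]$, and put $\tilde\phi(x)=x^{-2}\int g(tx)m(t)\,dt$. Then $(1-\eps)\phi\leq\tilde\phi\leq(1+\eps)^2\phi$, and
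\[
\tilde\phi(x)=\text{const}+\int\xi^2G(\xi x)\,(\mu_+-\mu_-)(d\xi),\qquad G(u)=u^{-2}\int(1-\cos tu)\,m(t)\,dt.
\]
The function $G$ is smooth, with $|G'(u)|=O(\min\{1,u^{-3}\})$. Its total variation on $[u,\infty)$ is therefore at most $C\min\{1,u^{-2}\}$, where $C$ depends only on $m$. By \eqref{eq:H}, the variation of $\tilde\phi$ on $[x,\infty)$ is at most $CH(x)/x^2\leq7C\rho\phi(x)$.

Take $x$ to be the start of the first upcrossing in a finite family, so that $\phi(x)\leq a$. Each upcrossing raises $\tilde\phi$ by at least $((1-\eps)(1+\delta)-(1+\eps)^2)a\geq\delta a/2$. The family thus has at most $14C\rho/\delta$ members.

\subsection{Sufficiency}

Fix $\delta\in(0,1)$, and take $\eta\leq\delta$ from (M1). Given a finite $S$, we construct a decomposition that is accurate to a factor $(1+\delta)^3$ and whose ratio does not depend on $S$. \cref{lem:compact} then completes the proof. Constants below may depend on $f$ and $\delta$. Choose $x_0>0$ and $M$ with $(1+\eta)x_0\leq|x|\leq M$ for all $x\in S$.

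\emph{Breakpoints.} Given $x_i<M$, let $y_i$ be the first point after $x_i$ at which $f$ reaches $(1+\delta)f(x_i)$. Let $z_i$ be the first at which $\phi/\phi(x_i)$ reaches $(1+\delta)^{\pm1}$. Either may be infinite. Put $x_{i+1}=\min\{M,\max\{y_i,z_i\}\}$. At every step but the last, $f$ grows by a factor of at least $1+\delta$, so the sequence ends at some $x_\ell=M$.

Let $p_i(x)=f(x_i)$ if $y_i\geq z_i$, and $p_i(x)=\phi(x_i)x^2$ otherwise. Then $p_i$ is within a factor $1+\delta$ of $f$ on $[x_i,x_{i+1}]$. By (M1) it is within a factor $(1+\delta)^3$ on $[x_i,(1+\eta)x_{i+1}]$.

\emph{The approximation.} Let $\zeta$ be smooth, even, nonincreasing on $\R_+$, equal to 1 on $[0,1]$, and equal to 0 on $[1+\eta,\infty)$. Put
\[
g(x)=\sum_{i<\ell}p_i(x)\big(\zeta(x/x_{i+1})-\zeta(x/x_i)\big).
\]
The weights are nonnegative and sum to 1 on $S$. The $i$th vanishes unless $|x|\in[x_i,(1+\eta)x_{i+1}]$. So $g$ is within a factor $(1+\delta)^3$ of $f$ on $S$.

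Let $k_0(u)=1-\zeta(u)$ and $k_2(u)=u^2\zeta(u)$. The $i$th summand is a linear combination of $k(x/x_i)$ and $k(x/x_{i+1})$, with $k=k_0$ or $k=k_2$. The coefficient of $k(x/x_j)$ is at most $(1+\delta)f(x_j)$ in absolute value.

Both $k_0$ and $k_2$ vanish at 0 and differ from a constant by a smooth, even, compactly supported function. By Fourier inversion, each has the form $\int_0^\infty(1-\cos\xi u)W(\xi)\,d\xi$ with $W$ real and rapidly decreasing. Splitting $W$ into its positive and negative parts writes each as a difference of two exponents whose sum is $O(\min\{1,u^2\})$. Hence $g=g_+-g_-$ for exponents $g_\pm$ that satisfy, for $x>0$,
\[
g_+(x)+g_-(x)=O\Big(\sum_{x_j\leq x}f(x_j)+x^2\sum_{x_j>x}\phi(x_j)\Big).
\]

\emph{The ratio.} The first sum is $O(f(x))$, by geometric growth. For the second, fix $a>0$ and consider the indices $j\leq\ell-2$ with $\phi(x_j)\in[a,(1+\delta/4)a)$. Each has $z_j\in(x_j,x_{j+1}]$.

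If $\phi(z_j)>\phi(x_j)$, then $(x_j,z_j)$ is an upcrossing of $[(1+\delta/4)a,(1+\delta)a]$. Otherwise $z_j$ and the next breakpoint in the class, if there is one, form an upcrossing of $[(1+\delta/4)a/(1+\delta),a]$. The endpoints of both intervals have ratio at least $1+\delta/2$. By (M3), the class has $O(1)$ members.

By (M2), $\phi(x_j)=O(\phi(x))$ whenever $x_j>x$. Summing over geometrically decreasing values of $a$ shows that the second sum is $O(\phi(x))$. Thus $g_++g_-=O(f)$, which proves \cref{thm:monotone}.\qed

\begin{example}
If $f$ is nondecreasing and $f(x)/x^2$ is nonincreasing, all three conditions hold. The Huber and Tukey losses and the caps $\min\{|x|^p,1\}$, $p\in(0,2]$, therefore have $O_\eps(\log n)$-bit sketches. In contrast, $x^2(2+\sin\ln\ln(e+|x|))$ is monotone, smooth away from 0, and within a factor 3 of $x^2$, yet it violates (M3). For some fixed $\eps$, its moment over $\R$ has no one-way protocol of size $O(\log n)$.
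\end{example}

\section{Conclusion}\label{sec:conclusion}

We have shown that \Levy{} processes are necessary for sketching moments, in two senses. Differences of exponents describe exactly the moments that have accurate sketches of optimal size. Single exponents describe exactly the moments that have coarse sketches of polylogarithmic size. Accurate sketches of larger size can do more, starting just above $\log n\log\log n$ bits, because they have room to identify individual values.

Our lower bounds apply to turnstile streams over every group. The matching $O(\log n)$-bit upper bound is for two-party sketches, and for turnstile streams only when $q\Gamma=0$. Over $\Z$, the \LevyTower{} turns a bounded ratio into $O(\log n)$ \emph{words}. We do not determine which moments over $\Z$ have turnstile algorithms with $O(\log n)$ \emph{bits}, beyond showing that a bounded ratio is necessary.

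\subsection{A Conjecture}

The number of bits needed per scale lies between roughly $\log\rho$ and $\rho^2$. The example at the lower end depends on a pseudorandom pattern. We expect that functions without such local structure lie near the upper end.

\begin{conjecture}
Let $f$ be as in \cref{thm:monotone} and satisfy (M1). There is a constant $c>0$ such that for all small $\eps$, every finite symmetric $S$, and all sufficiently large $n$, a one-way $\eps$-estimate over $S\cup\{0\}$ requires $\Omega_{f,\eps}(\rho_{12\eps}(f,S)^c\log n)$ bits.
\end{conjecture}

\end{document}
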